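# A sharp change-of-base theorem for call-by-push-value, with conservativity and definability for sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo de Amorim, Kura and Saville proved that call-by-push-value (CBPV) fibrations pull back along morphisms that preserve $F$, sums and computation products. We show that all fibrations of CBPV models pull back along a morphism if and only if it preserves $F$ and sums, and that bifibrations pull back along every morphism. The main tool is a factorisation theorem. It also settles two problems those authors left open: conservativity in the presence of sums, and a characterisation of definability. The results hold for every fragment of CBPV and of the enriched effect calculus with sums.

## 1. Introduction

### Previous results

Logical relations are commonly built by pulling back a fibration of models. This change-of-base method is due to Hermida [9] for cartesian closed categories and to Katsumata [13] for monadic models.

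For CBPV, the best general result I know is [1, Theorem V.1]: CBPV fibrations pull back along lax morphisms of models. The fibration must also be an opfibration on values. The morphism must preserve sums and computation products, and its axioms force it to preserve $F$ (see §3). A dual statement concerns opfibrations and morphisms that preserve $U$ instead of $F$. Both exclude the functor $(a,b)\mapsto a\times b$, along which binary logical relations are usually constructed.

More recently, Schaefer, He and New [17] formalised reindexing theorems and applied them to simply typed λ-calculi. Bond and New [4] glued predicates on closed terms onto the syntax of CBPV with algebraic effects.

For conservativity, [1, §VII] treats function types in CBPV *without sums* and leaves sums open. Egger, Møgelberg and Simpson [6] show that the basic enriched effect calculus, which has no value sums, is conservative over its non-linear core. The pure calculus with sums is treated in [7].

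Definability has been characterised by Kripke relations for pure calculi [8, 10, 12] and for call-by-value [11]. For CBPV it is listed as future work in [1, §VII].

### New results

The terminology is defined in §2. A *language* $L$ is any set of positive and negative connectives. The positive connectives of CBPV are $F$ and finite sums. A *morphism* preserves only the structure of contexts and substitution. It therefore preserves products of values, but need not preserve any other connective.

**Theorem A (change of base).** Let $h:\mathcal A\to\mathcal B$ be any morphism between $L$-models.

(a) The pullback along $h$ of every $L$-bifibration is an $L$-bifibration.

(b) There is an $L$-fibration $\mathcal E_{\mathcal B}\to\mathcal B$, depending only on $L$ and $\mathcal B$, such that the following are equivalent:

- (i) $h$ preserves the positive connectives of $L$;
- (ii) the pullback along $h$ of every $L$-fibration is an $L$-fibration;
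- (iii) the pullback $h^*\mathcal E_{\mathcal B}$ is an $L$-model.

For CBPV, (i)⇒(ii) is the theorem of [1] with two hypotheses removed: preservation of computation products, and the opfibration on values. The converse shows that no further condition on $h$ can then be dropped. Part (a) removes all three preservation conditions for bifibrations.

**Theorem B (factorisation).** Let $j:\mathcal W\to\mathcal A$ be a morphism from a small frame to a small $L$-model. Then $j=qg$, where $q:\mathcal G\to\mathcal A$ is an $L$-bifibration, $\mathcal G$ is small, and $g$ is fully faithful and injective on types. Moreover:

1. $g$ sends $j$-cartesian cones to $q$-cartesian cones;
2. $g$ preserves every universal $L$-cone or $L$-cocone that $j$ preserves;
3. if $m$ is a map of $\mathcal W$ and $gm$ is $q$-opcartesian, then $m$ is invertible.

**Theorem C (conservativity).** For all languages $L_0\subseteq L$ and every $L_0$-theory $\mathcal T$, with arbitrary constants and equations, the morphism $\mathrm{Syn}_{L_0}(\mathcal T)\to\mathrm{Syn}_L(\mathcal T)$ is fully faithful on values, computations and stacks.

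**Theorem D (definability).** In any model of an $L$-theory, a value, computation or stack is definable if and only if it preserves all closed Kripke logical relations. One such relation suffices.

The sufficiency parts of Theorem A adapt the classical reindexing argument. The treatment of connectives as cartesian cones follows [3, 18], and the gluing argument is Lafont's [15]. The main new step is clause 3 of Theorem B and its iteration, which produces $\mathcal E_{\mathcal B}$.

We fix a universe in which the given languages, theories and models are small.

## 2. Frames, connectives and fibrations

### Frames

We use Levy's judgement models [16], with lists as contexts.

A **frame** $\mathcal A$ has *types* $T$, each of sort $|T|=0$ (value types $a,b$) or $|T|=1$ (computation types $A,B$). A *context* $x=(\Gamma\mid\Delta)$ consists of a finite list $\Gamma$ of value types and a list $\Delta$ of at most one computation type. Its sort $|x|$ is the length of $\Delta$.

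For $|x|\le|T|$ there are disjoint sets $\mathcal A(x,T)$ of *terms*. They are called values, computations or stacks when $(|x|,|T|)$ is $(0,0)$, $(0,1)$ or $(1,1)$, respectively. There are four operations:

- variables;
- identity stacks;
- simultaneous substitution of values for the variables of a term;
- plugging a term $(\Gamma\mid\Delta)\to A$ into a stack $(\Gamma\mid A)\to B$.

Substitution and plugging are associative and unital. Substitution preserves identity stacks and plugging.

A **morphism** of frames maps types to types and terms to terms, preserving sorts and the four operations. It is *fully faithful* if it is bijective on each set of terms.

Contexts form a category. For $|x|\le|x'|$, an arrow $(\Gamma\mid\Delta)=x\to x'=(\Gamma'\mid\Delta')$ is a tuple of values $\Gamma\to\Gamma'$, together with a term $x\to B$ if $\Delta'=B$. There are no arrows if $|x|>|x'|$. We regard a type as a context with one entry.

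Concatenation $x\otimes z$ is defined when $|x|+|z|\le1$. It is functorial, associative and symmetric, and its unit is the empty context.

A **map** is a term $T\to T'$ between types of the same sort.

### Connectives

A **cone** with vertex $T$ is a set-indexed family of terms $e_i:x_i\otimes T\to S_i$. A *test* for it is a context $z$ with $|z|\le|T|$, and the *test function* is
$$\mathcal A(z,T)\to\prod_i\mathcal A(x_i\otimes z,S_i),\qquad f\mapsto\big(e_i\circ(x_i\otimes f)\big)_i .$$

A **cocone** with vertex $T$ is a family of terms $c_i:x_i\to T$. A test for it is a pair $(z,S)$ with $|z|+|T|\le|S|$, and the test function is
$$\mathcal A(z\otimes T,S)\to\prod_i\mathcal A(z\otimes x_i,S),\qquad f\mapsto\big(f\circ(z\otimes c_i)\big)_i .$$

A (co)cone is **universal** if all its test functions are bijective. Its *boundary* consists of $|T|$ and the family $(x_i,S_i)_i$, or $(x_i)_i$ for a cocone. Its *shape* is the boundary with each type replaced by its sort.

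Shapes of cones are *negative connectives*, and shapes of cocones are *positive connectives*. A **language** $L$ is a set of shapes. An **$L$-model** is a frame with a universal (co)cone on every boundary whose shape is in $L$. A morphism *preserves* a connective if it sends universal (co)cones of that shape to universal ones.

| Type $T$ | Sort | Kind | Legs |
|---|---|---|---|
| $\prod a_i$ | 0 | cone | $T\to a_i$ |
| $UB$ | 0 | cone | $T\to B$ |
| $\prod B_i$ | 1 | cone | $T\to B_i$ |
| $a\Rightarrow B$ | 1 | cone | $a\otimes T\to B$ |
| $\sum a_i$ | 0 | cocone | $a_i\to T$ |
| $Fa$ | 1 | cocone | $a\to T$ |
| $a\Rightarrow b$ | 0 | cone | $a\otimes T\to b$ |
| $A\multimap B$ | 0 | cone | $A\otimes T\to B$ |
| $a\odot B$ | 1 | cocone | $a\otimes B\to T$ |
| $\bigoplus B_i$ | 1 | cocone | $B_i\to T$ |

With finite index sets, the first six rows form CBPV. All ten form the enriched effect calculus with value sums, $\mathrm{EEC}^+$. Our results also allow infinite index sets.

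### Fibrations

Let $p:\mathcal E\to\mathcal B$ be a morphism. Each test for a (co)cone $e$ in $\mathcal E$ gives a commuting square of sets, formed by the test functions of $e$ and $pe$. A cone is **cartesian**, or a cocone **opcartesian**, if all these squares are pullbacks.

A map $T\to T'$ is both a one-legged cone with vertex $T$ and a one-legged cocone with vertex $T'$. We call $p$ a **fibration** if every map into $pY$ has a cartesian lift into $Y$. It is a **bifibration** if, in addition, every map out of $pX$ has an opcartesian lift out of $X$. Opcartesian maps are tested in all contexts $z$, so this includes the usual Frobenius condition.

An **$L$-(bi)fibration** is a (bi)fibration between $L$-models that preserves the connectives of $L$.

Given $h:\mathcal A\to\mathcal B$, the pullback $h^*\mathcal E$ has as types and terms the pairs with equal images in $\mathcal B$. We write $q:h^*\mathcal E\to\mathcal A$ for its projection.

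Composition with a map $m$ at the vertex is written $em$ for a cone and $mc$ for a cocone.

**Lemma 1.**

(a) If $pe$ is universal, then $e$ is universal exactly when it is (op)cartesian.

(b) If $e$ and $m$ are cartesian, so is $em$. If $c$ and $m$ are opcartesian, so is $mc$.

(c) If $\dot e$ is $p$-(op)cartesian and $p\dot e=he$, then $(e,\dot e)$ is $q$-(op)cartesian.

(d) If $u$ is universal and $e$ has the same boundary, there is a unique *comparison map* $\kappa$ with $e=u\kappa$ (for cones) or $e=\kappa u$ (for cocones). It is invertible exactly when $e$ is universal.

(e) Invertible maps are cartesian and opcartesian. Along a fibration, an invertible map has an invertible lift at any given lift of its domain or codomain.

*Proof.* For (a), a square whose bottom side is bijective is a pullback exactly when its top side is bijective. Part (b) is pasting of pullbacks. For (c), a square of sets is a pullback exactly when it induces bijections on fibres, and the fibre of $q$ over a term $f$ is the fibre of $p$ over $hf$. For (d), use the vertex of $e$ as a test. For (e), an invertible map has bijective test functions, and a cartesian lift of an invertible map is invertible. Lift the map or its inverse, as required. ∎

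By (d) and (e), the connectives of an $L$-fibration can be chosen to lie strictly over any choice in the base. Universal and (op)cartesian (co)cones keep their property in any full subframe that contains them.

## 3. Lifting connectives

Let $p:\mathcal E\to\mathcal B$ be an $L$-fibration, and let $h:\mathcal A\to\mathcal B$ be a morphism from an $L$-model. Fix an $L$-boundary in $h^*\mathcal E$. Choose universal (co)cones $e$ in $\mathcal A$ and $u$ in $\mathcal E$ on its two components, and let $V$ be the vertex of $u$. Since $pu$ is universal, there is a comparison map $\kappa$ between $he$ and $pu$.

**Proposition 2.** For cones, $(e,u\dot\kappa)$ is universal if $\dot\kappa$ is a cartesian lift of $\kappa$ into $V$. For cocones, $(e,\dot\kappa u)$ is universal if $\dot\kappa$ is an opcartesian lift of $\kappa$ out of $V$.

*Proof.* By Lemma 1(a), $u$ is (op)cartesian. By (b), so is its composite with $\dot\kappa$, which lies over $he$. By (c), the pair is $q$-(op)cartesian. It lies over the universal $e$, so it is universal by (a). ∎

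**Proof of Theorem A(a) and of (i)⇒(ii).** By Lemma 1(c), $q$ is a fibration, and it is a bifibration if $p$ is.

The cartesian lifts required by Proposition 2 always exist. The opcartesian lifts exist if $p$ is a bifibration. They also exist if $h$ preserves positive connectives, since $\kappa$ is then invertible.

In either case, each $L$-boundary carries a universal (co)cone with universal image under $q$. By Lemma 1(d), $q$ preserves every universal $L$-(co)cone. ∎

### Recovering the theorem of [1]

A model $(\mathbb C,\mathcal C,F,U)$ in the sense of [1] gives a frame with values $\mathbb C(\prod\Gamma,a)$, computations $\mathbb C(\prod\Gamma,UB)$ and stacks $\mathcal C_{\prod\Gamma}(A,B)$. These are the CBPV-models in our sense: this is the standard equivalence between the two presentations [16, 18].

A morphism of such frames amounts to a finite-product-preserving functor $h$, a locally indexed functor $H$, and a locally indexed transformation $\beta:hU\Rightarrow UH$. It sends a computation $t$ to $\beta\circ ht$.

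A lax morphism of [1] must also preserve sums and computation products, and carry a transformation $\alpha:HF\Rightarrow Fh$ with
$$U\alpha\circ\beta F\circ h\eta=\eta h,\qquad \varepsilon H\circ F\beta\circ\alpha U=H\varepsilon .$$
The comparison map for $F$ is $\kappa=\varepsilon HF\circ F\beta F\circ Fh\eta$. Transposing the first equation gives $\alpha\kappa=1$. Naturality of $\alpha$ and the second equation give
$$\kappa\alpha=\varepsilon HF\circ F\beta F\circ\alpha UF\circ HF\eta=H\varepsilon F\circ HF\eta=1 .$$
This is an instance of doctrinal adjunction [14]. So these morphisms preserve $F$ and satisfy (i).

A CBPV fibration of [1] is one in our sense. The tests for values and stacks are those of [1, §IV-B]. The tests for computations follow, because a computation is a stack out of $F1$.

It remains to check the universal property. By Proposition 2, the projection $h^*\mathcal E\to\mathcal E$ preserves every connective that $h$ preserves. By Lemma 1(a) and (c), a morphism into $h^*\mathcal E$ preserves a connective whenever both its components do. The 2-cells of [1] are families of maps and pair up componentwise. Splittings and ordinary opfibrations are stable under pullback. Thus (i)⇒(ii) contains all of [1, Theorem V.1].

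**Examples outside the scope of [1].** Let $\mathcal A$ be the algebra model of a monad on sets.

1. Send a pair of types of $\mathcal A$ to the product of their underlying sets. This gives a morphism from $\mathcal A\times\mathcal A$ to the model in which types of both sorts are sets. It does not preserve sums, nor in general $F$. Theorem A(a), applied to the bifibration of subsets, gives binary logical relations.

2. Fix an algebra $R$, and send each algebra $B$ to the set of homomorphisms $B\to R$. With the identity on values, this is a morphism to the continuation model with answer set $R$, whose stack category is $\mathbf{Set}^{\mathrm{op}}$. It preserves sums and $F$, so (i)⇒(ii) applies. For the identity monad and $R\ne\varnothing$, it does not preserve the empty computation product.

### A criterion for a single pair $(p,h)$

Let $p_s$ be the ordinary functor that $p$ induces on types of sort $s$ and maps between them.

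**Proposition 3.** In the cocone case of Proposition 2, let $s=|V|$. If $e$ has a universal lift with the given boundary, then $\kappa$ has an ordinary $p_s$-opcartesian lift out of $V$. The converse holds if $s=1$ and $L\supseteq\mathrm{CBPV}$, and for both sorts if $L\supseteq\mathrm{EEC}^+$.

*Proof.* Write the universal lift as $(e,\dot\kappa u)$, with $\dot\kappa:V\to Z$ over $\kappa$. It is $q$-opcartesian by Lemma 1(a). Let $T$ be the vertex of $e$. Test with the empty context and a type $(T,Y)$, and take the fibre over $1_T$. Since $u$ is opcartesian, composition with $\dot\kappa$ is a bijection from maps $Z\to Y$ over the identity to maps $V\to Y$ over $\kappa$. Apply this to reindexings $Y$ of an arbitrary target. It follows that $\dot\kappa$ is $p_s$-opcartesian.

Conversely, consider a test $(z,S)$. Iterated function types, together with $U$ or $\multimap$ when $s=0$, give a type $[z,S]$ of sort $s$ such that
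$$\mathcal E(z\otimes X,S)\cong\mathcal E(X,[z,S])$$
naturally in types $X$ of sort $s$. These bijections are compatible with $p$. So every $p_s$-opcartesian map is opcartesian, and Proposition 2 applies. ∎

For CBPV this determines exactly when $F$ lifts. For sums, ordinary opcartesian lifts do not suffice.

**Example 4.** Regard a bounded distributive lattice as a CBPV-model with one computation type, in which all sets of computations and stacks are singletons. The lattice homomorphism $p:\{0<m<1\}\to\{0<1\}$ with $p(m)=0$ is a CBPV fibration in the sense of [1].

Pull it back along $\wedge:\{0,1\}^2\to\{0,1\}$. The elements $((0,1),0)$ and $((1,0),0)$ join to the top element. Each has bottom meet with the non-bottom element $((0,0),m)$. The pullback is therefore not distributive, so it is not a model. The Frobenius condition in Theorem A(a) cannot be omitted.

## 4. The factorisation theorem

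### Sheaves on a frame

Let $\mathcal W$ be a small frame, and let $\mathcal M$ be a set of universal cocones in it. For a context $w$, let $w^\circ$ be its value part. This assignment is functorial.

Let $\mathsf P_1$ be the category of presheaves on the contexts of $\mathcal W$, with Yoneda embedding $y$. Let $\mathsf P_0\subseteq\mathsf P_1$ consist of the presheaves that are empty at contexts of sort 1. There are no arrows from sort 1 to sort 0, so $\mathsf P_s$ is the category of presheaves on contexts of sort at most $s$. Each of its objects is a colimit of representables $yw$ with $|w|\le s$.

For $P\in\mathsf P_0$ and $X\in\mathsf P_1$, put
$$(P\otimes X)(w)=P(w^\circ)\times X(w),$$
and define $X\otimes P$ symmetrically. This operation preserves colimits in each variable, and on $\mathsf P_0$ it is the cartesian product. The description of arrows between contexts gives a natural isomorphism
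$$yv\otimes yw\cong y(v\otimes w).\tag{1}$$

Suppose $X\in\mathsf P_r$, $S\in\mathsf P_t$ and $r+s\le t$. Define $[X,S]_s\in\mathsf P_s$ by
$$[X,S]_s(w)=\mathrm{Nat}(X\otimes yw,S)\qquad(|w|\le s).$$
Preservation of colimits gives
$$\mathrm{Nat}(Z,[X,S]_s)\cong\mathrm{Nat}(X\otimes Z,S)\qquad(Z\in\mathsf P_s).\tag{2}$$

Call $S\in\mathsf P_t$ a **sheaf of sort $t$** if
$$S(z\otimes T)\to\prod_iS(z\otimes x_i)$$
is bijective for every $(c_i:x_i\to T)_i\in\mathcal M$ and every $z$ with $|z|+|T|\le t$. We do not claim that this condition comes from a Grothendieck topology. It is orthogonality to the set of arrows
$$\coprod_i y(z\otimes x_i)\to y(z\otimes T).$$
In a presheaf category, the objects orthogonal to a set of arrows form a reflective subcategory closed under limits [2, §1.C]. Write $\ell_t$ for the reflector of $\mathsf P_t$ onto sheaves of sort $t$.

Define a frame $\mathcal S$ whose types of sort $t$ are the sheaves of sort $t$. A context stands for the tensor of its entries, and terms are natural transformations. Substitution and plugging are pointwise composition of functions. The next argument is that of Day's reflection theorem [5].

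**Lemma 5.** If $S$ is a sheaf of sort $t$, $X\in\mathsf P_r$ and $r+s\le t$, then $[X,S]_s$ is a sheaf of sort $s$. The frame $\mathcal S$ is an $L$-model for every $L$.

*Proof.* Write $X$ as a colimit of representables $yv$ with $|v|\le r$. By (1), $[X,S]_s$ is a limit of the presheaves $S(v\otimes-)$. The sheaf condition for such a presheaf at $z$ is the condition for $S$ at $v\otimes z$. This proves the first claim.

By (2), the sheaf $\prod_i[x_i,S_i]_s$ is the vertex of a universal cone. For a cocone, take $T=\ell_s(\coprod_ix_i)$. By the first claim, for every test $(z,S)$,
$$\mathrm{Nat}(z\otimes T,S)\cong\mathrm{Nat}(T,[z,S]_s)\cong\prod_i\mathrm{Nat}(x_i,[z,S]_s)\cong\prod_i\mathrm{Nat}(z\otimes x_i,S).$$
This composite is the test function. ∎

### Arrows and subobjects

Let $\mathcal S^\to$ be the frame whose types are the maps $\sigma:S'\to S$ of $\mathcal S$. A context of such types gives an arrow $\xi:x'\to x$. A term $\xi\to\sigma$ is a pair $(f',f)$ with $\sigma f'=f\xi$, and the operations are componentwise.

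Let $\mathrm{Sub}(\mathcal S)$ be the full subframe on inclusions of subsheaves. Both frames have a codomain projection to $\mathcal S$.

**Lemma 6.**

(a) Let $(e',e)$ be a cone in $\mathcal S^\to$, with vertex $\tau:T'\to T$ of sort $s$ and boundary $\xi_i:x_i'\to x_i$, $\sigma_i:S_i'\to S_i$. It is cartesian if the following square is a pullback:
$$\begin{array}{ccc}T'&\longrightarrow&\prod_i[x_i',S_i']_s\\ \downarrow&&\downarrow\\ T&\longrightarrow&\prod_i[x_i',S_i]_s\end{array}\tag{3}$$
Here the rows are the transposes of the $e_i'$ and of the $e_i\circ(\xi_i\otimes T)$.

(b) A cocone $(c',c)$ in $\mathcal S^\to$ is opcartesian if $c'$ is universal.

(c) Both codomain projections are $L$-bifibrations for every $L$.

*Proof.* (a) Take a test $\zeta:z'\to z$ and a term $f:z\to T$. A lift of $f$ is an $f':z'\to T'$ with $\tau f'=f\zeta$. By (2) and (3), it corresponds to a family $k_i:x_i'\otimes z'\to S_i'$ with
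$$\sigma_ik_i=e_i\circ(x_i\otimes f)\circ(\xi_i\otimes\zeta).$$
This is exactly a family of lifts of the terms $e_i\circ(x_i\otimes f)$.

(b) Let the cocone have vertex $\tau$ and boundary $(\xi_i)_i$. Take a test $(\zeta,\sigma)$ and a term $f:z\otimes T\to S$. A lift of $f$ is an $f'$ with $\sigma f'=f\circ(\zeta\otimes\tau)$. By universality of $c'$, it corresponds to a family $k_i:z'\otimes x_i'\to S'$ with $\sigma k_i=f\circ(\zeta\otimes c_i\xi_i)$. This is exactly a family of lifts of the terms $f\circ(z\otimes c_i)$.

(c) We show that every (co)cone in $\mathcal S$ has an (op)cartesian lift on any given lift of its boundary. Applied to maps, this gives a bifibration. Applied to universal (co)cones, it gives the connectives, by Lemma 1(a).

For a cone, define $T'$ by the pullback (3). It is a sheaf by Lemma 5. If every $\sigma_i$ is monic, then $\tau$ is monic, so the construction also works in $\mathrm{Sub}(\mathcal S)$.

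For a cocone in $\mathcal S^\to$, choose $c'$ universal on $(x_i')_i$ and define $\tau$ by $\tau c_i'=c_i\xi_i$.

For a cocone in $\mathrm{Sub}(\mathcal S)$, let $Z\subseteq T$ be the intersection of all subsheaves that contain every image $c_i(x_i')$. Take a test $z'\subseteq z$, $S'\subseteq S$ and a term $f:z\otimes T\to S$. Regard $f$ as a one-legged cone, and let $T'\subseteq T$ be its cartesian lift. The following are then equivalent:

- $f$ maps $z'\otimes Z$ into $S'$;
- $Z\subseteq T'$;
- each $c_i$ maps $x_i'$ into $T'$;
- each $f\circ(z\otimes c_i)$ maps $z'\otimes x_i'$ into $S'$.

So $Z$ gives an opcartesian lift. ∎

### The nerve

Suppose $j:\mathcal W\to\mathcal A$ preserves the cocones in $\mathcal M$. Then $NT=\mathcal A(j-,T)$ is a sheaf of sort $|T|$. As in (1), the tensor of the $NT$ over the entries of a context $x$ is canonically $\mathcal A(j-,x)$. Postcomposition therefore makes $N:\mathcal A\to\mathcal S$ a morphism.

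In general $N$ preserves neither sums nor $F$, so we need Theorem A(a) to pull back along it.

For $j=1_{\mathcal W}$ we obtain the fully faithful morphism $y:\mathcal W\to\mathcal S$. It preserves each cocone $c\in\mathcal M$. Indeed, if $c$ has vertex $T$, then by (2) the test function of $yc$ at $(z,S)$ is
$$[z,S]_{|T|}(T)\to\prod_i[z,S]_{|T|}(x_i),$$
which is bijective by Lemma 5.

**Proof of Theorem B.** Let $\mathcal M$ be the set of all universal $L$-cocones that $j$ preserves. Put $\mathcal G=N^*\mathcal S^\to$. By Lemma 6 and Theorem A(a), its projection $q$ is an $L$-bifibration.

A type of $\mathcal G$ is a pair $(T,X\to NT)$. A term is a term of $\mathcal A$ together with a compatible natural transformation, which we call its *upper component*. Define
$$gT=(jT,\ yT\xrightarrow{\,j\,}NjT),\qquad gt=(jt,yt).$$
Then $qg=j$, and $g$ is injective on types.

A term $gx\to gT$ is a pair $(f,\phi)$ with $\phi:yx\to yT$ and $j\circ\phi=Nf\circ j$. By Yoneda, $\phi=yt$ for a unique $t$. Evaluating the equation at $1_x$ gives $f=jt$. So $g$ is fully faithful.

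*Clause 1.* Consider the square (3) for the cone $(ye,Nje)$. By (1) and Yoneda, its value at a context $w$ is
$$\begin{array}{ccc}\mathcal W(w,T)&\longrightarrow&\prod_i\mathcal W(x_i\otimes w,S_i)\\ \downarrow&&\downarrow\\ \mathcal A(jw,jT)&\longrightarrow&\prod_i\mathcal A(jx_i\otimes jw,jS_i).\end{array}$$
If $e$ is $j$-cartesian, this is a pullback. Then $ge$ is $q$-cartesian by Lemmas 6(a) and 1(c).

*Clause 2.* For cones, this follows from clause 1 and Lemma 1(a). For $c\in\mathcal M$, the cocone $yc$ is universal, so $gc$ is $q$-opcartesian by Lemmas 6(b) and 1(c). It lies over the universal $jc$, so it is universal.

*Clause 3.* By Lemmas 6(b) and 1(c), a map $k:T\to T'$ of $\mathcal A$ has a canonical opcartesian lift
$$(k,1_X):(T,\tau:X\to NT)\longrightarrow(T',Nk\circ\tau).$$
If $gm$ is opcartesian, it differs from the canonical lift of $jm$ by an invertible map. Its upper component $ym$ is therefore invertible, and so is $m$.

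*Size.* The frame $\mathcal G$ is locally small. Choose an infinite regular cardinal $\lambda$ larger than every index set occurring in $L$. Start from the types in the image of $g$. Adjoin one universal vertex for each $L$-boundary, one cartesian lift for each lifting problem, and all canonical opcartesian lifts. Repeat this $\lambda$ times.

The resulting full subframe is small and is still an $L$-bifibration. Clauses 1 and 2 pass to it. The proof of clause 3 applies unchanged, because the subframe contains the canonical lifts. ∎

In particular, every $L$-fibration embeds fully in an $L$-bifibration over the same base, preserving connectives and cartesian maps.

## 5. Necessity: the end of the proof of Theorem A

Theorem B retains connectives and cartesian maps, but no non-invertible map remains opcartesian after the embedding. We iterate it.

Let $\lambda$ be as above. Define a chain of small frames with morphisms $p_\alpha:\mathcal E_\alpha\to\mathcal B$, for $\alpha\le\lambda$, as follows.

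- Let $\mathcal E_0=\mathcal B$, with $p_0$ the identity.
- Factor $p_\alpha$ by Theorem B as $\mathcal E_\alpha\subseteq\mathcal E_{\alpha+1}\to\mathcal B$.
- Take unions at limit ordinals.

All inclusions are full. A cartesian map at one stage stays cartesian at all later stages. A universal $L$-(co)cone with universal image in $\mathcal B$ likewise stays universal. At successor stages these statements are clauses 1 and 2. At limit stages they hold because each test involves finitely many types, and so occurs at an earlier stage.

Each $L$-boundary in $\mathcal E_\lambda$ involves fewer than $\lambda$ types. It therefore lies in some $\mathcal E_{\alpha+1}$ with $\alpha<\lambda$, where it has a universal (co)cone with universal image. Cartesian lifts exist at successor stages in the same way. Hence $p_\lambda$ is an $L$-fibration.

Put $\mathcal E_{\mathcal B}=\mathcal E_\lambda$. Then (ii)⇒(iii) is immediate.

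Now assume (iii). Let $c$ be a universal $L$-cocone of $\mathcal A$ with boundary $(x_i)_i$. Choose a universal cocone $u$ of $\mathcal B$ on $(hx_i)_i$, and write $hc=\kappa u$. We must show that $\kappa$ is invertible. Since $u$ lies in $\mathcal E_0$, it is universal at every stage.

The pairs $(x_i,hx_i)$ form a boundary in $h^*\mathcal E_0$. By (iii), this boundary has a universal cocone $(d,\dot d)$ in $h^*\mathcal E_\lambda$. Its vertex, and hence the whole cocone, lies in $h^*\mathcal E_\alpha$ for some $\alpha<\lambda$. Write $\dot d=mu$, where $m$ is a map of $\mathcal E_\alpha$.

The morphism $p_{\alpha+1}$ is a bifibration. Let $\dot\kappa$ be an opcartesian lift of $\kappa$ in $\mathcal E_{\alpha+1}$, out of the vertex of $u$. In $h^*\mathcal E_{\alpha+1}$ we now have two universal cocones on the same boundary: $(d,mu)$, by fullness, and $(c,\dot\kappa u)$, by Proposition 2. They differ by an invertible map $(\theta,\dot\theta)$. Universality of $u$ gives
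$$m=\dot\theta\,\dot\kappa .$$

So $m$ is $p_{\alpha+1}$-opcartesian. It belongs to $\mathcal E_\alpha$, so clause 3 shows that it is invertible. Hence $\dot\kappa$ is invertible, and so is its image $\kappa$. This proves (i) and completes the proof of Theorem A. ∎

The equivalence concerns all $L$-fibrations. If one keeps the extra opfibration hypothesis of [1], further morphisms may be admissible. Proposition 3 gives the exact condition for lifting $F$ in that case, and Example 4 shows that not every morphism is admissible.

## 6. Conservativity

An **$L$-theory** $\mathcal T$ consists of base types, constants $x\to T$ of any of the three judgement forms, and equations between terms.

The types of $\mathrm{Syn}_L(\mathcal T)$ are generated freely from the base types by the connectives of $L$. Its terms are generated by the frame operations, the constants, the legs of each connective, and one operation for each test. We impose the frame laws, the equations of $\mathcal T$, and the β and η laws, which say that each of the last operations is inverse to its test function. For CBPV this is the theory with complex values and stacks of [16].

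This is a many-sorted equational presentation, so it has the usual universal property. In an $L$-model with chosen connectives, an interpretation of the base types and constants that satisfies the equations extends uniquely to a *strict* morphism, meaning one that preserves the chosen connectives.

**Proof of Theorem C.** Let
$$j:\mathcal W=\mathrm{Syn}_{L_0}(\mathcal T)\longrightarrow\mathrm{Syn}_L(\mathcal T)=\mathcal A$$
be the canonical morphism. Factor it as $j=qg$ by Theorem B.

Choose the connectives of $\mathcal G$ to lie over those of $\mathcal A$. On the $g$-image of an $L_0$-boundary, choose the $g$-image of its syntactic (co)cone. This choice is universal by clause 2. It is unambiguous because $g$ is injective on types.

Now $g$ strictly preserves $L_0$, so it interprets $\mathcal T$ in $\mathcal G$. This interpretation extends to a strict morphism $s:\mathcal A\to\mathcal G$. Uniqueness gives $sj=g$ and $qs=1$.

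Since $sj=g$ is faithful, so is $j$. For fullness, let $f:jx\to jT$ be a term of $\mathcal A$. Since $g$ is full, $sf=gt$ for some $t$. Then
$$f=qsf=qgt=jt.\qquad∎$$

Take $L=\mathrm{CBPV}$, and let $L_0$ omit function types. This gives the case with sums left open in [1]. The same theorem shows that $\mathrm{EEC}^+$ is conservative over CBPV, and that adding sums, $F$ or $U$ to any fragment is conservative.

## 7. Definability

Fix an $L$-theory $\mathcal T$ and an interpretation $[\![-]\!]:\mathrm{Syn}_L(\mathcal T)\to\mathcal A$.

An **arity** consists of a small frame $\mathcal W$, a morphism $j:\mathcal W\to\mathcal A$, and a set $\mathcal M$ of universal cocones preserved by $j$.

A **closed Kripke predicate** on a type $S$ of $\mathcal A$ is a subsheaf of $NS$. Explicitly, it is a family $R(w)\subseteq\mathcal A(jw,S)$ satisfying two conditions.

- It is stable under precomposition with $j\sigma$, for every arrow $\sigma$ of contexts.
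- For $c\in\mathcal M$, if every $f\circ j(z\otimes c_i)$ belongs to $R$, then $f$ belongs to $R$.

For sums, the second condition is closure under case splitting, as in [8]. For $F$, it says that a stack belongs to $R$ if the result of plugging in the return of a fresh variable does.

Suppose we are given such a predicate $R_T$ on $[\![T]\!]$ for every syntactic type $T$. Tensoring gives $R_x\subseteq\mathcal A(j-,[\![x]\!])$ for every context $x$. A term $f:[\![x]\!]\to[\![T]\!]$ *preserves* $R$ if $f\circ\rho\in R_T(w)$ whenever $\rho\in R_x(w)$.

We call $R$ a **closed Kripke logical relation** if the constants preserve it and the following clauses hold.

**(−)** Let $T$ be a negative type with legs $e_i:x_i\otimes T\to S_i$. Then $f\in R_T(w)$ exactly when, for every $i$, the transformation $R_{x_i}\otimes yw\to N[\![S_i]\!]$ induced by $f$ and $[\![e_i]\!]$ lands in $R_{S_i}$.

**(+)** Let $T$ be a positive type with legs $c_i:x_i\to T$. Then $R_T$ is the least closed Kripke predicate containing $[\![c_i]\!]\circ\rho$ for all $i$ and all $\rho\in R_{x_i}$.

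For example, $f$ belongs to $R_{UB}$ exactly when $\mathsf{force}\,f$ belongs to $R_B$. At function types, (−) is the usual Kripke clause: related arguments give related results in all later worlds.

**Proof of Theorem D.** For any arity, Theorem A(a) and Lemma 6 show that $N^*\mathrm{Sub}(\mathcal S)\to\mathcal A$ is an $L$-bifibration. It is faithful, and its terms are the terms of $\mathcal A$ that preserve the predicates. By the constructions in Lemma 6(c), together with Lemma 1(a) and (c), its connectives are given by (−) and (+).

A logical relation therefore interprets $\mathcal T$ in this frame. The equations of $\mathcal T$ hold there by faithfulness. Hence every definable term preserves the relation.

For the converse, take $\mathcal W=\mathrm{Syn}_L(\mathcal T)$ and $j=[\![-]\!]$, and let $\mathcal M$ consist of the syntactic cocones. Put
$$D_T(w)=\{jt\mid t\in\mathcal W(w,T)\}.$$
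Then $D_x$ is the image of $yx\to Njx$. A term $f:jx\to jT$ preserves $D$ exactly when it is definable. In one direction use composition, and in the other take $\rho=1_{jx}$. In particular, the constants preserve $D$. Three conditions remain.

*Closure.* Stability under precomposition is clear. Suppose $f\circ j(z\otimes c_i)=jt_i$ for all $i$. Universality of $c$ gives a term $t$ with $t\circ(z\otimes c_i)=t_i$. Universality of $jc$ then gives $f=jt$.

*Clause (−).* The transformation $y(x_i\otimes w)\to D_{x_i}\otimes yw$ is pointwise surjective. By Yoneda, the condition in (−) therefore says that every $je_i\circ(jx_i\otimes f)$ is definable. This holds if $f$ is definable. Conversely, suppose these terms are $jt_i$. Universality of $e$ gives a term $t$ with $e_i\circ(x_i\otimes t)=t_i$. Universality of $je$ gives $f=jt$.

*Clause (+).* The predicate $D_T$ is closed and contains the stated generators. Any closed Kripke predicate containing them contains each $jc_i$. By closure under $c$, it contains $1_{jT}$. By stability under precomposition, it then contains all of $D_T$.

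So $D$ is a closed Kripke logical relation, and the terms that preserve it are exactly the definable ones. ∎
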